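# A short proof of Soroko's theorems and conjecture on joins and intersections in free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soroko described a set of values realized by the ranks of $H$, $K$, $H\vee K$ and $H\cap K$, for subgroups $H,K$ of a free group, and conjectured that it is complete. He proved this when $\operatorname{rk}H=2$, and he excluded a family of extremal values, which settled the last case of a conjecture of Guzman. We give a short elementary proof of the whole conjecture, and hence of all these theorems. It uses only Stallings graphs, an ordering of the free group, and a greedily chosen basis of a vector space.

## 1. Introduction

Let $H,K$ be finitely generated subgroups of a free group, and let $H\vee K$ be the subgroup they generate. Throughout, write

$$h=\operatorname{rk}H,\quad k=\operatorname{rk}K,\quad v=\operatorname{rk}(H\vee K),\quad c=\operatorname{rk}(H\cap K),\quad i=h+k-v .$$

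For $2\le h\le k$, put $a_0=0$ and

$$a_i=1+\max\{pq:\ 0\le p\le h-1,\ \ 0\le q\le k-1,\ \ p+q=i\}\qquad(1\le i\le h+k-2),\tag{1}$$

where $p,q$ are integers. Thus $a_i=\lfloor i^2/4\rfloor+1$ for $1\le i\le 2(h-1)$, and $a_i=(h-1)(i-h+1)+1$ for larger $i$. This is the sequence defined in [So].

### Previous results

Friedman [Fr] and Mineyev [M1, M2] proved the Hanna Neumann conjecture: $c-1\le(h-1)(k-1)$ for nontrivial $H,K$. Bounds involving $v$ were obtained by Kent [K2], by Louder and McReynolds [LM], and by Dicks and Ivanov, who showed that $c-1\le i(i-1)/2$ (see [I2]). Kent [K1] constructed examples attaining every value of $c$ allowed by the Hanna Neumann bound.

Soroko [So] proved the following for $2\le h\le k$.

* **[So, Theorem 1.1]** Every $(h,k,v,c)$ with $2\le v\le h+k$ and $0\le c\le a_i$ is realized.
* **[So, Theorem 1.4]** If $h=2$, these are the only values realized; that is, $c+v\le k+2$.
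* **[So, Theorem 1.5]** If $i\ge3$, then $c\ne i(i-1)/2+1$.

Guzman [Gu] had conjectured that $h=k=m\ge 2$ and $c\ge m$ imply $v\le m$. This was known to be true for $m=2,3$ [K2, LM, Gu] and false for $m=5$ [Hu]. Soroko's theorems show that it is true for $m=4$ and false for all $m\ge5$.

Soroko conjectured that $c\le a_i$ always holds [So, Conjecture 1.3]. This includes a question of Ivanov [I1]: does $c-1=(h-1)(k-1)>0$ force $v=2$? I know of no earlier solution of either problem, and of no other proof of Soroko's Theorems 1.4 and 1.5.

### Results

**Theorem A.** *If $H\cap K\neq1$, there is a simple bipartite graph with parts of sizes $h-1$ and $k-1$, with $c-1$ edges, and with at least $v-1$ connected components.*

**Theorem B** (Soroko's conjecture). *Let $2\le h\le k$, $2\le v\le h+k$ and $c\ge0$ be integers, and put $i=h+k-v$. A nonabelian free group has subgroups $H,K$ realizing $(h,k,v,c)$ if and only if $c\le a_i$.*

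The statements above follow at once.

* Soroko's Theorem 1.1 is the "if" part of Theorem B.
* His Theorem 1.4 is the case $h=2$, where $a_i=i$.
* His Theorem 1.5 holds because $a_i-1\le i^2/4<i(i-1)/2$ for $i\ge3$.
* Guzman's conjecture holds for $m=4$ because $h=k=4$ and $v\ge5$ give $i\le3$, hence $c\le3$.
* The answer to Ivanov's question is yes. Under his hypothesis the graph in Theorem A is complete bipartite, so it is connected.

### What is new and what is borrowed

The new results are the bound on the number of components in Theorem A and the "only if" part of Theorem B. Both come from one inequality, Lemma 2. It replaces Sections 4–6 of [So]: the duality for Dicks graphs, the case analysis of three-coloured graphs, the subgraph isomorphism graph and Menger's theorem. None of the results quoted above is assumed. In particular, the Friedman–Mineyev inequality is a consequence of Theorem A and is not used in its proof.

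Essential edges and their number (Lemma 1 and Corollary 3) are due to Mineyev [M1, M2]. We use a variant of Dicks's description of them [Di] and include the proofs. Bounding $v$ by the rank of a pushout follows [K2, I2, So]. Lemma 2 is related to the dependence theorem of Louder and Wilton [LW] and to Shomroni's polymatroid theorem [Sh], which bounds the same kind of difference of ranks from below by the rank of a single vertex. The first family of examples in Section 5 is a variant of Kent's [K1].

## 2. Essential edges

Let $F$ be a free group with finite basis $S$. A *labelled graph* is a directed graph whose edges carry labels from $S$. An edge $e$ has origin $o(e)$ and terminus $t(e)$. A path may cross edges in either direction, and it reads a word in $S^{\pm1}$. The graph is *folded* if distinct edges with the same label have distinct origins and distinct termini. In a folded graph, a path is reduced exactly when its word is reduced.

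We use two standard facts.

**Stallings graphs** [St]. Each finitely generated $H\le F$ is represented by a finite connected folded graph $X$ with a base vertex. This means that reading closed paths at the base vertex identifies $\pi_1X$ with $H$. In particular, $\operatorname{rk}H-1=|E(X)|-|V(X)|$. The *fibre product* of two such graphs has as vertices the pairs of vertices, and as edges the pairs of equally labelled edges. Its base component represents the intersection of the two subgroups.

**Orderability** [CR, Chapter 3]. The group $F$ has a total order invariant under left and right multiplication. (Embed $F$ in a ring of noncommutative integer power series by the Magnus map $s\mapsto1+\xi_s$. Compare two series at their first differing coefficient, listing monomials by degree and then lexicographically.)

Let $T$ be the Cayley tree of $F$, with an edge $(g,s)$ from $g$ to $gs$ for each $g\in F$ and $s\in S$. Order $S$ arbitrarily, and order the edges of $T$ lexicographically. Left translation by $F$ preserves this order. Moreover, $g\varepsilon>\varepsilon$ for every edge $\varepsilon$ and every $g>1$. The *lift at $g$* of a path in a labelled graph is the path in $T$ that starts at $g$ and reads the same word.

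In the rest of this section and in Section 3, **$\Gamma$ is a finite connected folded graph that is not a tree**, with vertex set $V$ and edge set $E$.

A *rising ray* is an infinite reduced path $\sigma\gamma\gamma\gamma\cdots$, where $\sigma$ is a finite path and $\gamma$ is a closed path reading an element greater than $1$. A *tail* of a ray is obtained by deleting a finite initial segment. Rising rays have three simple properties.

**(R1)** *A rising ray has finitely many distinct tails, and they are all rising.* Indeed, the cyclic permutations of $\gamma$ read conjugate elements.

**(R2)** *Every lift of a rising ray has a least edge.* Each lifted copy of $\gamma$ is the translate of the previous one by a fixed $g>1$. So the least edge occurs in the lift of $\sigma\gamma$.

**(R3)** *Fix a spanning tree of $\Gamma$ and an edge $e$ outside it. From every vertex there is a rising ray that crosses $e$ and no other edge outside the tree.* Follow the tree to the cycle closed by $e$. Then go round that cycle forever, in the direction that reads an element greater than $1$.

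**Definition.** Let $e\in E$, and let $\varepsilon$ be an edge of $T$ with the same label. Call $e$ *essential* if there are rising rays from $o(e)$ and $t(e)$ whose lifts at $o(\varepsilon)$ and $t(\varepsilon)$, respectively, contain only edges greater than $\varepsilon$. We call these rays *witnesses* for $e$. The set of essential edges is denoted $E^*=E^*(\Gamma)$.

By translation invariance, the choice of $\varepsilon$ does not matter. A label-preserving map of folded graphs sends rising rays to rising rays with the same lifts. Hence **it sends essential edges to essential edges**.

**Lemma 1.** $|E^*|\ge|E|-|V|$.

*Proof.* Suppose not, and delete the essential edges. More than $|V|$ edges remain, so some remaining component has two edges outside a spanning tree. By (R3), this component contains two distinct rising rays from one vertex. After their common initial segment is removed, they form a bi-infinite reduced path.

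A lift of this path is a line in $T$, and by (R2) the line has a least edge. The parts of the path on the two sides of that edge, read outwards, are rising rays. They witness that an undeleted edge is essential, a contradiction. ∎

## 3. The key inequality

Let $E_s$ denote the set of edges of $\Gamma$ labelled $s$.

**Lemma 2.** *Let $\varphi$ be a map from $V\sqcup E$ to a vector space. Suppose that every linear relation $\sum_{e\in E}\lambda_e\varphi(e)=0$ implies*

$$\sum_{e\in E_s}\lambda_e\,\varphi(o(e))=0\quad\text{and}\quad\sum_{e\in E_s}\lambda_e\,\varphi(t(e))=0\qquad\text{for all }s\in S.\tag{2}$$

*Write $d(A)=\dim\operatorname{span}\varphi(A)$. Then*

$$d(E^*)\le d(E)-d(V).$$

*Proof.* Choose a rising ray from each vertex and two witnesses for each essential edge. Let $R$ consist of these rays and all their tails. By (R1), $R$ is a finite set of rising rays.

Define the *height* of a rising ray to be the least edge of its lift at $1$. For each $x\in V$, choose a ray $r_x$ of greatest height among the rays in $R$ starting at $x$. Let $f(x)$ be its height and $e_x$ its first edge.

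List $V$ in non-increasing order of $f$. Let $B$ be the set of vertices whose vectors are not in the span of the vectors of earlier vertices. Then $|B|=d(V)$. So it suffices to prove that the family $(\varphi(e_x))_{x\in B}$ is linearly independent modulo the span of $\varphi(E^*)$.

Suppose instead that

$$\sum_{x\in B}\lambda_x\,\varphi(e_x)+\sum_{e\in E^*}\nu_e\,\varphi(e)=0,$$

with some $\lambda_x\ne0$. Choose a label $s$ for which the set $A=\{x\in B:\lambda_x\ne0,\ e_x\in E_s\}$ is nonempty. Fix an edge $\varepsilon$ of $T$ labelled $s$. Lift each $r_x$, $x\in A$, so that it begins by crossing $\varepsilon$, forwards or backwards. Let $\mu$ be the least edge on all these lifts. Then $\mu\le\varepsilon$.

Pick one of these lifts that contains $\mu$. After translating everything, we may assume that it starts at $1$. Thus $1$ is an endpoint of $\varepsilon$. Assume that $1=o(\varepsilon)$; in the other case, exchange $o$ with $t$ and "forwards" with "backwards" below. Let $T_1$ be the component containing $1$ of the tree $T$ with $\varepsilon$ deleted. The chosen lift leaves $T_1$ at once and never returns, so $\mu$ is not an edge of $T_1$.

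By (2),

$$\sum_{x\in A}\lambda_x\,\varphi(o(e_x))+\sum_{e\in E^*\cap E_s}\nu_e\,\varphi(o(e))=0.\tag{3}$$

There are three kinds of term in (3).

* If $r_x$ begins by crossing $e_x$ forwards, then $o(e_x)=x$ and $f(x)\ge\mu$. Equality holds for at least one such $x$.
* If $r_x$ begins by crossing $e_x$ backwards, the rest of $r_x$ is a ray in $R$ from $o(e_x)$. Its lift at $1$ has all edges $\ge\mu$. That lift lies in $T_1$, so it avoids $\mu$. Hence $f(o(e_x))>\mu$.
* If $e\in E^*\cap E_s$, its witness from $o(e)$ gives $f(o(e))>\varepsilon\ge\mu$.

So (3) says that a nontrivial combination of the vectors $\varphi(x)$, with $x\in B$ and $f(x)=\mu$, lies in the span of the vectors $\varphi(y)$ with $f(y)>\mu$. The vector of the last-listed $x$ in this combination is then in the span of the vectors of earlier vertices. This contradicts $x\in B$. ∎

**Corollary 3.** $|E^*|=|E|-|V|$.

*Proof.* Apply Lemma 2 with the vectors $\varphi(z)$, $z\in V\sqcup E$, linearly independent. This gives $|E^*|\le|E|-|V|$. Lemma 1 gives the reverse inequality. ∎

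## 4. Proof of Theorem A

The group $H\vee K$ is free of rank $v$, so we may take $F=H\vee K$. Let $X$ and $Y$ be Stallings graphs of $H$ and $K$. Let $W$ be the base component of their fibre product, with projections $\alpha\colon W\to X$ and $\beta\colon W\to Y$. Since $H\cap K\ne1$, none of $X,Y,W$ is a tree.

Define a bipartite graph $\Delta$ on the vertex set $E^*(X)\sqcup E^*(Y)$ by joining $\alpha(e)$ to $\beta(e)$ for each $e\in E^*(W)$. It is simple, because an edge of $W$ is determined by its two projections. By Corollary 3, its parts have sizes $h-1$ and $k-1$, and it has $c-1$ edges. It remains to bound the number $n$ of its components.

For each vertex or edge $z$ of $W$, put

$$\varphi(z)=\alpha(z)-\beta(z),$$

in the rational vector space whose basis is the set of vertices and edges of $X\sqcup Y$. Condition (2) holds. To see this, apply the linear map that sends each $s$-labelled edge of $X\sqcup Y$ to its origin (respectively, terminus) and all other basis elements to $0$.

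Recall that identifying some pairs $(a,b)$ in a finite set $N$ leaves $|N|-\dim\operatorname{span}\{a-b\}$ classes, where the span is taken in $\mathbb Q^N$. In particular,

$$n=(h-1)+(k-1)-d(E^*(W)).$$

Now let $P$ be the labelled graph obtained from $X\sqcup Y$ by identifying $\alpha(z)$ with $\beta(z)$ for every vertex and edge $z$ of $W$. The same count gives

$$|V(P)|=|V(X)|+|V(Y)|-d(V(W)),\qquad |E(P)|=|E(X)|+|E(Y)|-d(E(W)).$$

The two base vertices are identified, so $P$ is connected. Reading closed paths defines a homomorphism $\pi_1P\to F$. Its image contains $H$ and $K$, so it is onto. Therefore, using Lemma 2,

$$v-1\ \le\ |E(P)|-|V(P)|\ =\ (h-1)+(k-1)-\bigl(d(E(W))-d(V(W))\bigr)\ \le\ n.\qquad∎$$

## 5. Proof of Theorem B

### Necessity

We may assume that $c\ge1$. Let $\Delta$ be the graph of Theorem A, with $n\ge v-1$ components. It has $h+k-2$ vertices, so $v-1\le h+k-2$, that is, $i\ge1$. If $\Delta$ has no edges, then $c=1\le a_i$.

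Otherwise, discard the isolated vertices. Choose one vertex on the $H$ side of each remaining component, and identify the chosen vertices. The result is a simple bipartite graph with $c-1$ edges and $(h+k-2)-(n-1)\le i$ vertices. Its parts have sizes $p\le h-1$ and $q\le k-1$ with $p+q\le i$, and $c-1\le pq$. Since $i\le h+k-2$, we can increase $p$ and $q$ within their bounds until $p+q=i$. Hence $c\le a_i$.

### Sufficiency

Choose $p,q$ attaining the maximum in (1). Take $(p,q)=(1,0)$ if $i=1$, and $(p,q)=(0,0)$ if $i=0$. We first find subgroups $H_0,K_0$ of ranks $p+1,q+1$ that generate the free group $F(x,y)$ and have intersection of rank $c$.

*Case 1: $c\le pq$.* Write $c=c_1+\dots+c_p$ with $0\le c_j\le q$. Put $n_0=1$ and $n_j=q+1-c_j$ for $1\le j\le p$, and let

$$H_0=\langle\, y^jx^{n_j}y^{-j}:0\le j\le p\,\rangle,\qquad K_0=\langle\, x^lyx^{-l}:0\le l\le q\,\rangle .$$

Then $x\in H_0$ and $y\in K_0$. The Stallings graph of $H_0$ is a $y$-path on vertices $0,\dots,p$, with an $x$-cycle of length $n_j$ attached at each vertex $j$. That of $K_0$ is an $x$-path on vertices $0,\dots,q$, with a $y$-loop at each vertex. So the ranks are $p+1$ and $q+1$.

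Apart from hanging arcs and tree components, the fibre product consists of:

* the $y$-paths $(0,l),(1,l),\dots,(p,l)$, for $0\le l\le q$;
* an $x$-arc from $(j,l)$ to $(j,l+n_j)$, for $0\le j\le p$ and $0\le l\le q-n_j$.

The $y$-paths and the arcs with $j=0$ form a tree. For each $j\ge1$ there are $c_j$ further arcs. Hence $\operatorname{rk}(H_0\cap K_0)=c$.

*Case 2: $c=pq+1$.* Here $i\ge1$. If $i=1$, take $H_0=F(x,y)$ and $K_0=\langle x\rangle$. If $i\ge2$, then $p,q\ge1$. Let $H_0$ consist of the words whose $x$-exponent sum is divisible by $p$, and $K_0$ of those whose $y$-exponent sum is divisible by $q$. Then $y\in H_0$ and $x\in K_0$. The subgroups $H_0$, $K_0$, $H_0\cap K_0$ have indices $p$, $q$, $pq$. By Schreier's formula their ranks are $p+1$, $q+1$, $pq+1$.

In either case, obtain $H$ by adjoining $h-1-p$ new free letters to $H_0$. Obtain $K$ by adjoining $k-1-q$ further new letters to $K_0$. This adds loops with unshared labels to the two Stallings graphs, so their fibre product is unchanged. Thus $H$, $K$ and $H\cap K$ have ranks $h$, $k$ and $c$, and $H\vee K$ has rank

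$$2+(h-1-p)+(k-1-q)=v.$$

Finally, $H\vee K$ embeds in every nonabelian free group. ∎
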